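\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\esslim}{\operatornamewithlimits{ess\,lim}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\meas}{\operatorname{meas}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title{An elementary proof of the decay of entropy solutions to multidimensional conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive Panov's decay theorem for scalar conservation laws with continuous flux, in a stronger form, directly from the entropy inequalities, by estimating the solution on two complementary moving half-spaces.
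\end{abstract}

\section{Introduction}
Let $\varphi\in C(\R,\R^n)$ and $\Pi=(0,+\infty)\times\R^n$. We study the behavior for large times of solutions to the Cauchy problem
\begin{equation}\label{eq}
u_t+\div_x\varphi(u)=0 \ \mbox{ in } \Pi, \qquad u(0,x)=u_0(x)\in L^\infty(\R^n).
\end{equation}
Solutions are understood in Kruzhkov's sense \cite{Kr}.

\begin{definition}\label{def}
An entropy solution (e.s.) of (\ref{eq}) is a function $u\in L^\infty(\Pi)$ such that $\esslim\limits_{t\to0+}u(t,\cdot)=u_0$ in $L^1_{loc}(\R^n)$ and, for every $k\in\R$,
\begin{equation}\label{entr}
|u-k|_t+\div_x[\sign(u-k)(\varphi(u)-\varphi(k))]\le 0 \ \mbox{ in } \D'(\Pi).
\end{equation}
\end{definition}

Every e.s. coincides almost everywhere with a function of class $C([0,+\infty),L^1_{loc}(\R^n))$, see \cite[Corollary~7.1]{PaJHDE}. As in \cite{Pa}, we work with this representative. The convention only serves to give a meaning to $u(t,\cdot)$ for every $t$ (see Remark~\ref{rem1}). Since $\varphi$ need not be Lipschitz, perturbations may spread with infinite speed, and for $n>1$ problem (\ref{eq}) may have more than one e.s. \cite{KrPa}. Everything below applies to each of them.

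For space-periodic data, decay to the mean value was proved by G.-Q.~Chen and H.~Frid \cite{ChF} and, under weaker assumptions on the flux, in \cite{PaAIHP,Daf,PaNHM}. E.\,Yu.~Panov \cite{Pa} considered data that vanish at infinity in the sense that
\begin{equation}\label{van}
\meas\{x\in\R^n: |u_0(x)|>\lambda\}<+\infty \quad \mbox{for all } \lambda>0,
\end{equation}
and fluxes satisfying the genuine nonlinearity condition
\begin{equation}\label{GN}
\mbox{for every } b>0 \mbox{ the vector } \varphi \mbox{ is affine neither on } (0,b) \mbox{ nor on } (-b,0).
\end{equation}
He proved that every e.s. then tends to zero in the norm
$$
\|v\|_X=\sup_{y\in\R^n}\int_{|x-y|<1}|v(x)|dx.
$$
His proof encloses $u$ between two periodic solutions with a generic lattice of periods. It uses a comparison principle for continuous fluxes and the periodic decay theorem of \cite{PaNHM}, which in turn rests on a strong precompactness theorem obtained with $H$-measures. The result was later extended to perturbed periodic data \cite{PaPert} and to degenerate parabolic equations \cite{PaPar}. All the proofs known to us pass through the periodic case.

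Our purpose is to give a direct proof. It also yields the global relation (\ref{glob}), which is stronger than Panov's conclusion (\ref{dec}). We write $z^+=\max(z,0)$.

\begin{theorem}\label{thM}
Assume (\ref{van}) and (\ref{GN}), and let $u$ be any e.s. of (\ref{eq}). Then
\begin{equation}\label{glob}
\lim_{t\to+\infty}\int_{\R^n}(|u(t,x)|-\lambda)^+dx=0 \quad \mbox{for all } \lambda>0.
\end{equation}
In particular,
\begin{equation}\label{dec}
\lim_{t\to+\infty}\|u(t,\cdot)\|_X=0.
\end{equation}
\end{theorem}

As observed in \cite{Pa}, condition (\ref{GN}) cannot be weakened: if it fails, there are traveling waves $u_0(x-tc)$ with nonzero compactly supported $u_0$.

The idea of the proof is as follows. Suppose that $b>0$ is the lowest level above which $u$ retains no mass as $t\to+\infty$. By (\ref{GN}), two chords of $\varphi$ ending at $b$ have different slopes, and we choose a hyperplane moving with an intermediate speed. The slower chord shows that the mass above some level $k<b$ ends up behind this hyperplane. The faster chord shows that the same mass ends up ahead of it. So this mass tends to zero, contrary to the choice of $b$.

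The only tools are inequality (\ref{entr}) with explicit test functions and dominated convergence. We need no compactness theorem, comparison principle or auxiliary solution. Moving test functions go back to \cite{Kr}, and the closest use of them that we know is in D.~Serre's paper \cite[Proposition~A.1]{Se}, where half-spaces and chord slopes bound the support of the difference of two solutions. The choice of the level in Lemma~\ref{lem2} is suggested by Oleinik's chord condition and the classical solution of the Riemann problem by convex envelopes (see \cite{DafBook}). The monotonicity in Lemma~\ref{lem1} is known for continuous fluxes (see, e.g., \cite{PaSub}), but we include a short proof.

\section{Proof of the main result}
\subsection{Auxiliary lemmas}

We fix an e.s. $u$ whose initial function satisfies (\ref{van}). For $k>0$ put
$$
\eta_k=(u-k)^+, \qquad q_k=\varphi(\max(u,k))-\varphi(k), \qquad I_k(t)=\int_{\R^n}\eta_k(t,x)dx.
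$$
Inequality (\ref{entr}) with the constants $\pm\|u\|_\infty$ shows that $u_t+\div_x\varphi(u)=0$ in $\D'(\Pi)$. The half-sum of this equation and (\ref{entr}) reads $(\eta_k)_t+\div_x q_k\le0$. Let $g\in C^1(\R^{1+n})$ be nonnegative and vanish for large $|x|$, and let $0\le s<t$. Testing with $g$ times smooth approximations of the indicator function of the time interval $(s,t)$, we obtain
\begin{equation}\label{int}
\int_{\R^n}(\eta_kg)(t,x)dx\le\int_{\R^n}(\eta_kg)(s,x)dx+\int_s^t\!\!\int_{\R^n}[\eta_kg_\tau+q_k\cdot\nabla_xg]dxd\tau.
\end{equation}

\begin{lemma}\label{lem1}
For every $k>0$ the function $I_k$ is finite and nonincreasing on $[0,+\infty)$. Moreover, (\ref{int}) holds for every nonnegative $g\in C^1(\R^{1+n})$ that is bounded together with its first derivatives.
\end{lemma}

\begin{proof}
By (\ref{van}) and the boundedness of $u_0$ we have $I_k(0)<+\infty$. The vector $q_k$ is bounded and vanishes where $u\le k$, while $\eta_{k/2}>k/2$ where $u>k$. Hence, for some constant $C_k$,
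\begin{equation}\label{flux}
|q_k|\le C_k\eta_{k/2}.
\end{equation}
Fix $T>0$ and a function $\rho\in C^1(\R^n)$ with $0\le\rho\le1$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Let
$$
G_k(R)=\sup_{0\le t\le T}\int_{|x|<R}\eta_k(t,x)dx.
$$
Taking $s=0$ and $g=\rho(x/R)$ in (\ref{int}) and using (\ref{flux}), we get
$$
G_k(R)\le I_k(0)+\frac{C_kT\|\nabla\rho\|_\infty}{R}\,G_{k/2}(2R).
$$
Thus, if $j\ge1$ and $G_k(R)=O(R^j)$ as $R\to+\infty$ for every $k>0$, then $G_k(R)=O(R^{j-1})$ for every $k>0$. The estimate with $j=n$ holds because $u$ is bounded, so after $n$ steps we reach $G_k(R)=O(1)$. This means that $I_k$ is bounded on $[0,T]$ for every $k>0$. By (\ref{flux}), both $\eta_k$ and $q_k$ are then integrable over $(0,T)\times\R^n$.

Now let $g$ be as in the statement. We apply (\ref{int}) to $g(t,x)\rho(x/R)$ and let $R\to+\infty$. By dominated convergence, (\ref{int}) holds for $g$. The choice $g\equiv1$ gives $I_k(t)\le I_k(s)$.
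\end{proof}

By Lemma~\ref{lem1}, for every $k>0$ there is a finite limit
$$
E(k)=\lim_{t\to+\infty}I_k(t).
$$

\begin{lemma}\label{lem2}
Let $0<a<b$, $\xi\in\R^n$ and $c\in\R$ be such that $E(b)=0$ and
\begin{equation}\label{chord}
\xi\cdot\frac{\varphi(b)-\varphi(a)}{b-a}<c.
\end{equation}
Then there is $k\in[a,b)$ for which
$$
\lim_{t\to+\infty}\int_{\xi\cdot x\ge ct}\eta_k(t,x)dx=0.
$$
\end{lemma}

\begin{proof}
Choose $\sigma$ strictly between the two sides of (\ref{chord}) and set $h(v)=\xi\cdot\varphi(v)-\sigma v$. Let $k$ be a maximum point of $h$ on $[a,b]$. Since $h(b)<h(a)$, we have $k<b$.

Let $\theta\in C^1(\R)$ be nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. For $r>0$ put
$$
g(t,x)=\theta(\xi\cdot x-\sigma t-r), \qquad J(t)=\int_{\R^n}[g\eta_k+(1-g)\eta_b](t,x)dx.
$$
By Lemma~\ref{lem1} we may use (\ref{int}) at the level $k$ with the test function $g$, and at the level $b$ with the test function $1-g$. Adding the two inequalities, we find that for $0\le s<t$
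$$
J(t)-J(s)\le\int_s^t\!\!\int_{\R^n}\theta'(\xi\cdot x-\sigma\tau-r)\,[\xi\cdot(q_k-q_b)-\sigma(\eta_k-\eta_b)]dxd\tau.
$$
In terms of the truncation $w=\min(\max(u,k),b)\in[k,b]$ we have $\eta_k-\eta_b=w-k$ and $q_k-q_b=\varphi(w)-\varphi(k)$. So the expression in square brackets equals $h(w)-h(k)\le0$, and $J$ is nonincreasing.

As $c>\sigma$, for all large $t$ we have $g(t,\cdot)=1$ on the half-space $\xi\cdot x\ge ct$. Therefore, for every $s\ge0$ and $r>0$,
$$
\limsup_{t\to+\infty}\int_{\xi\cdot x\ge ct}\eta_k(t,x)dx\le J(s)\le\int_{\xi\cdot x>\sigma s+r}\eta_k(s,x)dx+I_b(s).
$$
The left-hand side depends on neither $r$ nor $s$. The last integral tends to $0$ as $r\to+\infty$, because $\eta_k(s,\cdot)\in L^1(\R^n)$. It remains to let $s\to+\infty$ and recall that $I_b(s)\to E(b)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thM}}

We show that $E\equiv0$. The function $E$ is a finite pointwise limit of the convex functions $k\mapsto I_k(t)$, so it is convex, and hence continuous, on $(0,+\infty)$. It is also nonnegative and nonincreasing, and it vanishes for $k>\|u\|_\infty$. Thus, if $E\not\equiv0$, it has a smallest zero $b>0$.

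By (\ref{GN}), the slope
$$
p(a)=\frac{\varphi(b)-\varphi(a)}{b-a}, \qquad 0<a<b,
$$
is not constant. Hence there are $a_1,a_2\in(0,b)$, $\xi\in\R^n$ and $c\in\R$ such that
$$
\xi\cdot p(a_1)<c<\xi\cdot p(a_2).
$$
Lemma~\ref{lem2}, applied to $(a_1,\xi,c)$ and to $(a_2,-\xi,-c)$, provides levels $k_1,k_2\in(0,b)$ such that, for $k=\max(k_1,k_2)$,
$$
I_k(t)\le\int_{\xi\cdot x\ge ct}\eta_{k_1}(t,x)dx+\int_{\xi\cdot x\le ct}\eta_{k_2}(t,x)dx\to0 \quad \mbox{as } t\to+\infty.
$$
So $E(k)=0$ with $0<k<b$, which contradicts the choice of $b$. We have proved that $\int_{\R^n}(u(t,x)-\lambda)^+dx\to0$ for every $\lambda>0$.

The function $-u$ is an e.s. for the flux $-\varphi(-v)$ and the initial function $-u_0$, and these again satisfy (\ref{GN}) and (\ref{van}). Since $(|u|-\lambda)^+=(u-\lambda)^++(-u-\lambda)^+$, relation (\ref{glob}) follows. Finally, if $\omega_n$ is the volume of the unit ball, then
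$$
\|u(t,\cdot)\|_X\le\omega_n\lambda+\int_{\R^n}(|u(t,x)|-\lambda)^+dx.
$$
Letting $t\to+\infty$ and then $\lambda\to0$, we obtain (\ref{dec}). \qed

\begin{remark}\label{rem1}
The proof does not depend on the continuity theorem of \cite{PaJHDE}. For an arbitrary representative of $u$, inequality (\ref{int}) holds whenever $s$ and $t$ belong to the set of full measure formed by $0$ and the Lebesgue points of the map $t\mapsto u(t,\cdot)\in L^1_{loc}(\R^n)$. Restricting all times to this set, we obtain (\ref{glob}) and (\ref{dec}) with essential limits.
\end{remark}

\begin{remark}\label{rem2}
If in addition $u_0\in L^m(\R^n)$ with $1<m<\infty$, then $\|u(t,\cdot)\|_m\to0$. Indeed,
$$
\|u(t,\cdot)\|_m^m=m(m-1)\int_0^{+\infty}\lambda^{m-2}\int_{\R^n}(|u(t,x)|-\lambda)^+dx\,d\lambda.
$$
The inner integral decreases to $0$ as $t\to+\infty$, by Lemma~\ref{lem1} (applied to $\pm u$) and (\ref{glob}), so dominated convergence applies.
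\end{remark}

\end{document}
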